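\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,array,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sn}{\mathsf n}
\newcommand{\hZ}{\widehat Z}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}: }

\title{1-form Symmetries of Class S Theories\\ with Arbitrary Punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We compute the defect group and its pairing from the Coulomb branch charge lattice of a $4d$ $\mathcal N=2$ class S theory of any ADE type, with any outer-automorphism twists and any regular or irregular punctures. Each puncture enters through one finite group, which is read off from the monodromy of the Higgs field around it. We classify the groups that can be trapped at a puncture. We also show that regular punctures of every nilpotent type carry no line defects of their own. This derives the rule proposed by Bhardwaj, H\"ubner and Sch\"afer-Nameki, and corrects two of their answers. A sphere with three full $\Z_3$-twisted punctures of the $D_4$ theory has defect group $\Z_2\times\Z_2$. Moreover, the defect group need not split into electric and magnetic factors: for even $N$, the fully gauged $T_N$ theory has defect group $(\Z_{2N}\times\Z_{N/2})^2$.

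\tableofcontents

\section{Introduction}

Two $4d$ theories with the same local operators can have different line operators, and hence different 1-form symmetries \cite{AST,GKSW}. A class S theory \cite{Gaiotto,GMN} is obtained by placing the $6d$ $(2,0)$ theory of ADE type $\fg$ on a punctured Riemann surface $C$ of genus $g$. Its line operators, modulo screening and flavor charges, form the \emph{defect group} $\cL$, which carries a pairing valued in $\R/\Z$. A global form of the theory selects a maximal isotropic subgroup of $\cL$, and the 1-form symmetry is the Pontryagin dual of that subgroup. In this paper we compute $\cL$ and its pairing for all $\fg$, all twists and all punctures.

Parts of this problem have been treated before. Let $\hZ=P/Q$ be the weight lattice of $\fg$ modulo the root lattice. Without punctures or twists, $\cL=H_1(C,\hZ)$ \cite{Tachikawa}. The authors of \cite{BHS} included twist lines and regular punctures by proposing that a surface operator on a small loop around a regular puncture is trivial in $\cL$. They supported this with Lagrangian examples and with a Type IIB argument that does not track the Weyl monodromy at the puncture. For untwisted full punctures of $A_{N-1}$, the proposal was confirmed by computer in \cite{Garding}, for $N\le7$ and at most eight handles and eight punctures.

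Irregular punctures are more delicate, since many Argyres-Douglas theories have $\cL\neq0$ although $C$ is a sphere \cite{CSW,DGH}. The most general treatment we know is \cite{BGHS}, which introduced the defect group of a puncture and its \emph{trapped} part, and gave a gluing prescription. There the monodromy of the Higgs field yields only a piece of the group of a puncture. The full group is found for families of untwisted $A$, untwisted $D$ and twisted $D$ punctures, using quivers that are conjectural unless the puncture has a Type IIA construction. It is also found for the untwisted $E$-type punctures that come from hypersurface singularities.

Our main result is that the monodromy determines everything. Let $V=Q\otimes\R$, and let $w$ be the automorphism of the root system by which the eigenvalues of the Higgs field return around a puncture. We attach to the puncture the finite group
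\begin{equation}\label{M}
M(w)=\frac{P\cap(1-w)V}{(1-w)Q}\,.
\end{equation}
Then $\cL$ is the middle homology of an explicit complex
\begin{equation}\label{intro}
\hZ\ \xrightarrow{\ \epsilon\ }\ \hZ^{2g}\oplus\bigoplus_pM(w_p)\ \xrightarrow{\ \partial\ }\ \hZ\,,
\end{equation}
with an explicit pairing. This form of the answer holds under a mild bound on the pole orders, given in section \ref{bulk}. The variant \eqref{general} needs no such bound. We draw four consequences.
\begin{itemize}
\item The trapped group of any puncture is $F\times F$, with $F$ given by table \ref{trapped}. The groups $F$ that occur are exactly $\Z_2^k$ ($k\ge0$), $\Z_3$, $\Z_3^2$, $\Z_4$, $\Z_4\times\Z_2$, $\Z_5$ and $\Z_6$.
\item The proposal of \cite{BHS} holds for regular punctures of every nilpotent type, twisted or not.
\item The case-by-case lists of \cite{BHS} for $S_3$ twists of $D_4$ are replaced by the single formula \eqref{D4}. It corrects the cases that contain ``baryons''.
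\item For untwisted $A_{N-1}$ with arbitrary punctures we obtain $\cL$ in closed form. It can contain elements of order $2N$, which corrects the formula of \cite{BHS} for $A_1$ with three or more punctures of type $\cP_0$.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|}\hline
Type & Class of $w$ & $F$\\ \hline\hline
$A$ & any & $0$\\ \hline
${}^2A,\ D,\ {}^2D$ & no negative cycle & $0$\\
 & $k\ge1$ negative cycles & $\Z_2^{\lfloor(k-1)/2\rfloor}$\\ \hline\hline
${}^3D_4$ & $\Phi_2^2\Phi_6$;\ \ $\Phi_3^2$ & $\Z_2$;\ \ $\Z_3$\\ \hline
$E_6$ & $A_5+A_1$;\ \ $3A_2$ & $\Z_2$;\ \ $\Z_3$\\ \hline
${}^2E_6$ & $2A_2,\ A_4$;\ \ $A_2$;\ \ identity & $\Z_2$;\ \ $\Z_2^2$;\ \ $\Z_2^3$\\
 & $E_6(a_2)$;\ \ $D_4(a_1)$ & $\Z_3$;\ \ $\Z_4$\\ \hline
$E_7$ & $A_7,\ D_6+A_1,\ D_6(a_2)+A_1$ & $\Z_2$\\
 & $D_4+3A_1$;\ \ $7A_1$ & $\Z_2^2$;\ \ $\Z_2^3$\\
 & $A_5+A_2$;\ \ $2A_3+A_1$ & $\Z_3$;\ \ $\Z_4$\\ \hline
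$E_8$ & $D_8,\ D_8(a_{1,2,3}),\ E_7+A_1,\ E_7(a_{2,4})+A_1$ & $\Z_2$\\
 & $D_6+2A_1,\ 2D_4,\ 2D_4(a_1)$ & $\Z_2^2$\\
 & $D_4+4A_1$;\ \ $8A_1$ & $\Z_2^3$;\ \ $\Z_2^4$\\
 & $A_8,\ E_6+A_2,\ E_6(a_2)+A_2$;\ \ $4A_2$ & $\Z_3$;\ \ $\Z_3^2$\\
 & $A_7+A_1,\ D_5(a_1)+A_3$;\ \ $2A_3+2A_1$ & $\Z_4$;\ \ $\Z_4\times\Z_2$\\
 & $2A_4$;\ \ $A_5+A_2+A_1$ & $\Z_5$;\ \ $\Z_6$\\ \hline
\end{tabular}
\caption{The group $F\times F$ trapped at a puncture with monodromy $w$. A left superscript is the order of the twist. For the exceptional types we list the elliptic classes with $F\ne0$. Other classes reduce to a Levi subalgebra by section \ref{reduction}. The labels are those of \cite{Carter}. For ${}^2E_6$ they refer to $-w$, and for ${}^3D_4$ we give the characteristic polynomial in terms of cyclotomic polynomials $\Phi_k$.}
\label{trapped}
\end{table}

Our physical input is the standard description of particles as string webs on $C$, recalled in section \ref{webs}. For regular punctures we also use the local form \eqref{higgs} of the Higgs field, with generic coefficients. The rest is an exact computation. As in \cite{BHS}, it refers to a surface of finite area, so we do not address the extra lines that can emerge when an unpunctured twisted torus shrinks.

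Several of our tools are known in other contexts. Lattices of cameral covers were computed from a bouquet of loops in \cite{DP}, and polarization types of related Prym varieties in \cite{LP}. The form we put on $M(w)$ is Wall's \cite{Wall}. The group that turns out to be trapped appears in the theory of twisted vertex operators \cite{KP}, and was studied for elliptic Weyl group elements, in particular those of $E_8$, in \cite{Reeder}. The monodromy of a nilpotent pole is given by the Kazhdan-Lusztig map \cite{KL}, whose untwisted values were studied in \cite{Spaltenstein}. We compute the values we need directly, so as to include the twisted cases.

Section \ref{webs} sets up the charge lattice. Section \ref{local} studies the group of one puncture, and section \ref{global} derives \eqref{intro}. Sections \ref{regular} and \ref{irregular} apply it to regular and irregular punctures. Appendix \ref{notation} collects the notation.

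\section{String Webs and the Charge Lattice}\label{webs}

We normalize the inner product on $V$ so that roots have $(\alpha,\alpha)=2$. Modulo 1 it gives a perfect pairing on $\hZ$, which is that of \cite{BHS} up to an overall sign. We write $\bar\mu\in\hZ$ for the class of $\mu\in P$. The automorphism group of the root system is $W\rtimes\mathcal O$, where $W$ is the Weyl group and $\mathcal O$ is the group of diagram automorphisms. The group $W$ acts trivially on $\hZ$.

Take generic masses and a generic point of the Coulomb branch, with Higgs field $\varphi$. The 1-forms $\alpha(\varphi)$ are multivalued on $C$. Their monodromy lies in $W\rtimes\mathcal O$, and its projection to $\mathcal O$ records the twist lines. There are two kinds of special points.
\begin{itemize}
\item At a \emph{branch point} $b$, one pair of roots $\pm\alpha_b$ vanishes. The monodromy $w_b$ is the reflection in $\alpha_b$.
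\item At a \emph{puncture} $p$ with twist $o_p$, the monodromy $w_p$ can be any element of $Wo_p$.
\end{itemize}
Elsewhere all $\alpha(\varphi)$ are finite and non-zero.

The strings of the $6d$ theory have charges in $Q$, and the $4d$ particles are compact webs of such strings on $C$ \cite{KLMVW,GMN}. Thus a web is a 1-chain with coefficients in the local system $Q$ that avoids the punctures. It is closed, except that multiples of $\alpha_b$ may end at $b$. In Type IIB these are the compact 3-cycles of the ALE fibration over $C$. The Dirac pairing of two webs is the sum over their crossings of $\pm(q,q')$, where $q,q'$ are the crossing charges. For this purpose a string of charge $\alpha_b$ ending at $b$ counts as a string of charge $\alpha_b/2$ that circles $b$ and comes back.

Flavor charges form the radical of the Dirac pairing. Let $\Gamma$ be the lattice of webs modulo this radical, and $\Gamma^*\subset\Gamma\otimes\R$ its dual under the pairing. The defect group is \cite{DGH,DG}
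\begin{equation}
\cL=\Gamma^*/\Gamma\,,
\end{equation}
and its pairing is the Dirac pairing modulo 1.

\section{The Group of a Puncture}\label{local}

\subsection{Definitions}

Fix $w\in Wo$ and put $V_w=(1-w)V$. This is the orthogonal complement of the fixed space of $w$, so
\begin{equation}\label{theta}
\theta_w\big((1-w)v,\lambda\big)=(v,\lambda)
\end{equation}
defines a non-degenerate bilinear form on $V_w$. Since $w$ is an isometry,
\begin{equation}\label{theta2}
\theta_w\big(\lambda,(1-w)v\big)=-(\lambda,wv)\,,\qquad \theta_w(\lambda,\lambda)=\tfrac12(\lambda,\lambda)\,.
\end{equation}
Hence the dual of the lattice $(1-w)Q$, on either side, is $P\cap V_w$. So $\theta_w$ modulo 1 is a perfect pairing on the group $M(w)$ of \eqref{M}.

This group communicates with the bulk through the maps
\begin{equation}
\iota:\hZ\to M(w),\quad\bar\mu\mapsto(1-w)\mu\,,\qquad\qquad\pi:M(w)\to\hZ,\quad\lambda\mapsto\bar\lambda\,.
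\end{equation}
The map $\iota$ wraps a surface operator around the puncture, and $\pi$ gives the surface operator that runs into it. They satisfy
\begin{equation}\label{adj}
\pi\iota=1-o\,,\qquad\theta_w(\iota z,m)=(z,\pi m)\,.
\end{equation}
The lines that live at the puncture with no surface attached form the group
\begin{equation}
K(w)=\ker\pi=\Tor\big(Q/(1-w)Q\big)\,.
\end{equation}
By \eqref{adj}, $K(w)$ is the annihilator of $\im\iota$. The form $\theta_w$ is alternating on $K(w)$, because $Q$ is even. Its radical there is $K(w)\cap\im\iota=\iota(\hZ^o)$, where $\hZ^o$ is the subgroup fixed by $o$. We define the \emph{trapped group}
\begin{equation}\label{T}
T(w)=K(w)/\iota(\hZ^o)=\im\Big(\Tor\big(Q/(1-w)Q\big)\to P/(1-w)P\Big)\,.
\end{equation}
It has a perfect alternating pairing, so $T(w)\simeq F\times F$ for some group $F$.

We call a puncture \emph{transparent} if $K(w)=0$. In that case $\pi$ is injective and $\iota$ is onto, so
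\begin{equation}\label{transparent}
M(w)\simeq\hZ/\hZ^o\,,\qquad\theta_w(\iota z,\iota z')=\big(z,(1-o)z'\big)\,.
\end{equation}

\head{Example} If $w=o$, then $w$ permutes the simple roots. So $Q/(1-w)Q$ is free and the puncture is transparent. If $\fg=A_1$ and $w=-1$, then $M(w)=P/2Q=\Z_4$, $K(w)=\Z_2$ and $T(w)=0$.

\subsection{Reduction to a Levi Subalgebra}\label{reduction}

Let $J$ be an $o$-stable set of simple roots, with Weyl group $W_J$ and lattices $Q_J\subset P_J$. Suppose that $w\in W_Jo$, and let $K_J(w)$ and $T_J(w)$ be the above groups for the root system of $J$.

For a lattice $X$, the group $H(X)=\Tor(X/(1-w)X)$ is the Tate cohomology $\widehat H^{-1}(\langle w\rangle,X)$. So $H$ sends short exact sequences to sequences that are exact in the middle. It vanishes when $w$ permutes a basis of $X$. This is the case for $Q/Q_J$ and for $\ker(P\to P_J)$, whose bases are the simple roots and the fundamental weights outside $J$. Therefore, in
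\begin{equation}
H(Q_J)\to H(Q)\to H(P)\to H(P_J)\,,
\end{equation}
the first map is onto and the last is injective. With \eqref{T} we conclude that
\begin{equation}\label{red}
K_J(w)\to K(w)\ \text{ is onto}\,,\qquad T(w)\simeq T_J(w)\,.
\end{equation}
The groups for $J$ are products over the orbits of $w$ on the components of $J$. An orbit of $k$ components contributes the group of $w^k$ acting on one of them.

We can always arrange that $w$ is \emph{elliptic} on $J$, meaning that it fixes no non-zero vector in the span of $J$. To see this, take a generic fixed vector $v$ of $w$ and conjugate by $W$ to make it dominant. Then $ov$ is dominant and $W$-conjugate to $v$, so $ov=v$. The simple roots orthogonal to $v$ form the required $J$.

For elliptic $w$ we have $K(w)=Q/(1-w)Q$, and $\iota$ is injective. Hence
\begin{equation}\label{order}
|F|^2=\det(1-w)/|\hZ^o|\,.
\end{equation}

\subsection{Classical Types}\label{classical}

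Here $w$ is a signed permutation of the basis of a lattice $L=\Z^N\supset Q$. A cycle is \emph{negative} if the product of its signs is $-1$, and \emph{positive} otherwise. In twisted type $A$ we have $w=-\sigma$ for a permutation $\sigma$, so the negative cycles are those of odd length. If there are $l$ positive and $k$ negative cycles, then $L/(1-w)L=\Z^l\oplus\Z_2^k$. The quotient $L'=L/Q$ is $\Z$ in type $A$ and $\Z_2$ in type $D$. The snake lemma gives
\begin{equation}
L^w\to L'^{\,w}\to Q/(1-w)Q\to\Z^l\oplus\Z_2^k\to L'/(1-w)L'\to0\,.
\end{equation}
In untwisted type $A$ we have $k=0$, and the first map has image $d\Z$, where $d$ is the greatest common divisor of the cycle lengths. In twisted type $A$ we have $L'^{\,w}=0$. In type $D$ the first map is onto if some positive cycle has odd length. So
\begin{equation}\label{Kclassical}
K(w)=\begin{cases}\Z_d&\text{for }A\,,\\
\Z_2^{\max(k-1,0)}&\text{for }{}^2A\text{, and for }D,{}^2D\text{ with an odd positive cycle.}\end{cases}
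\end{equation}

To find $T(w)$ we use \eqref{red}. An elliptic element of untwisted $A_{N-1}$ is an $N$-cycle, with $\det(1-w)=N$, so it traps nothing by \eqref{order}. Positive cycles can therefore be dropped, and we may take $l=0$ and $k\ge1$. Then $T(w)$ is a subquotient of $L/(1-w)L=\Z_2^k$. In twisted type $A$ we have $\det(1-w)=2^{k-1}$, and $|\hZ^o|$ is 1 for odd $k$ and 2 for even $k$. In type $D$ both numbers are doubled. In both cases $F=\Z_2^{\lfloor(k-1)/2\rfloor}$.

\subsection{Exceptional Types}

The types ${}^3D_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ have $4,5,9,12,30$ elliptic classes respectively, with known characteristic polynomials \cite{Carter,GKP}. Equation \eqref{order} gives $|F|$, and this fixes $F$ when $|F|$ is square-free. Next, $K(w)$ is annihilated by the value at 1 of the minimal polynomial of $w$. When that value is prime, $F$ is elementary abelian. These two remarks give every entry of table \ref{trapped} except the five classes for which $F$ contains $\Z_4$.

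Four of these are untwisted. They lie in the Weyl groups of the subsystems $2A_3+A_1\subset E_7$, $A_7+A_1\subset E_8$ or $D_5+A_3\subset E_8$. Each subsystem comes from deleting a node of mark 4 from the affine Dynkin diagram, so its root lattice $Q'$ has $Q/Q'=\Z_4$. Since $(1-w)P\subset Q'$, the group $T(w)=Q/(1-w)P$ maps onto $\Z_4$. This settles the three classes with $|F|=4$. For $2A_3+2A_1$ we have $|F|=8$, and the minimal polynomial $\Phi_2\Phi_4$ bounds the exponent by 4. So $F=\Z_4\times\Z_2$.

The fifth is $w=-u$ in ${}^2E_6$, with $u$ of class $D_4(a_1)$. Here $|F|=4$ and $T(w)=Q/(1+u)Q$. This group has the same reduction modulo 2 as $Q/(1-u)Q=\Z^2\oplus K(u)$. Now $T(u)=0$, since $u$ has two negative cycles in $D_4$, so $K(u)$ has order dividing 3. Hence $T(w)$ has two generators and $F=\Z_4$.

This establishes table \ref{trapped}. A Levi subalgebra has at most one factor that can trap anything, so non-elliptic classes give no further groups. Finally, every $w$ is the monodromy of an irregular puncture. If $w$ has order $k$, take $\varphi=\sum_jh_jz^{-j/k}\,dz/z$, where $j$ runs over $k$ consecutive positive integers and $h_j$ is generic subject to $wh_j=e^{-2\pi ij/k}h_j$. No root vanishes identically on $\varphi$, because the eigenspaces span.

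\section{Compactifications with Arbitrary Punctures}\label{global}

\subsection{The Dirac Pairing}

Choose a base point on $C$ and a standard bouquet of loops. There is one counterclockwise loop around each special point and a pair of loops for each handle, and the rest of $C$ is a single disc. We call each special point and each handle a \emph{block}, and number the blocks $j=1,\dots,n$ counterclockwise around the base point.

Any web can be deformed onto the bouquet. A string that leaves the base point with charge $v$, along a loop with monodromy $\rho$, has outflow $v$ at the first end of the loop and $-\rho v$ at the second. Let two closed webs have outflows $f_i$ and $f'_i$, with the ends numbered counterclockwise. Push the second web slightly to the left of each loop. The webs then cross only in a small disc around the base point. There the intersection number is the sum of $(f,f')$ over pairs of exit points in which that of the first web comes first. The push moves first ends counterclockwise and second ends clockwise, so the Dirac pairing is
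\begin{equation}\label{ends}
\sum_{i<i'}(f_i,f'_{i'})+\sum_{\text{first ends }i}(f_i,f'_i)=\sum_{i<i'}(f_i,f'_{i'})+\frac12\sum_i(f_i,f'_i)\,.
\end{equation}
We now collect the terms block by block. Each block has a real vector space $\E_j$ of strings, an outflow map $\partial_j:\E_j\to V$ and a bilinear form $\theta_j$.

For a special point with monodromy $w$, the terms within the block add up to $(v,(1-w)v')$. Thus \eqref{ends} depends on the loop only through its total outflow $(1-w)v$. We take $\E_j=V_w$ and $\theta_j=\theta_w$, with $\partial_j$ the inclusion.

For a handle with monodromies $A,B$ and charges $x,y$, the four outflows are $x,y,-Ax,-By$, in this order. We take $\E_j=V\oplus V$ and $\partial_j(x,y)=(1-A)x+(1-B)y$. The terms within the block are $\theta_j(c,c')=(c,Gc')$, where
\begin{equation}\label{handle}
G=\begin{pmatrix}1-A&1-B+A^{-1}B\\-A&1-B\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-A&1\end{pmatrix}\begin{pmatrix}1&A^{-1}B\\0&1\end{pmatrix}.
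\end{equation}

Put $\E=\bigoplus_j\E_j$ and $\partial=\sum_j\partial_j$. Closed webs lie in $\ker\partial$, and \eqref{ends} is the restriction of
\begin{equation}\label{Theta}
\Theta(c,c')=\sum_j\theta_j(c_j,c'_j)+\sum_{j<k}(\partial_jc_j,\partial_kc'_k)\,.
\end{equation}
This form is block triangular, hence non-degenerate on $\E$. By \eqref{ends} it satisfies
\begin{equation}\label{sym}
\Theta(c,c')+\Theta(c',c)=(\partial c,\partial c')\,.
\end{equation}

We also need the web that runs along the boundary of the remaining disc. For a special point set $\epsilon_j(v)=(1-w)v$ and $h_j=w$. For a handle set
\begin{equation}
\epsilon_j(v)=(v-u,\ u-Au)\ \text{ with }\ u=A^{-1}B^{-1}Av\,,\qquad h_j=BA^{-1}B^{-1}A\,.
\end{equation}
In both cases substitution gives $\theta_j(\epsilon_jv,c)=(v,\partial_jc)$ and $\partial_j\epsilon_j=1-h_j$. The $h_j$ are the successive monodromies along the boundary of the disc, so $h_n\cdots h_1=1$. Define $\epsilon:V\to\E$ by
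\begin{equation}
\epsilon(v)_j=\epsilon_j(h_{j-1}\cdots h_1v)\,.
\end{equation}
The sums over blocks telescope, and we find
\begin{equation}\label{eps}
\partial\epsilon=0\,,\qquad\Theta(\epsilon v,c)=(v,\partial c)\,.
\end{equation}
Since $\Theta$ is non-degenerate, it follows that $\Theta(c,\ker\partial)=0$ exactly when $c\in\im\epsilon$. Therefore $\Gamma\otimes\R=\ker\partial/\im\epsilon$.

\subsection{The Defect Group}

The dynamical strings form the lattice
\begin{equation}
E=Q^{2g}\oplus\bigoplus_p(1-w_p)Q\oplus\bigoplus_b\Z\alpha_b\ \subset\ \E\,,
\end{equation}
and $\Gamma$ is the image of $E_0=E\cap\ker\partial$. We claim that the dual lattice $E^\vee=\{c:\Theta(c,E)\subset\Z\}$ is
\begin{equation}\label{dual}
E^\vee=P^{2g}\oplus\bigoplus_p\big(P\cap V_{w_p}\big)\oplus\bigoplus_b\Z\alpha_b\,.
\end{equation}
Each summand is the dual of the corresponding summand of $E$ under $\theta_j$. For a handle this holds because \eqref{handle} is an automorphism of $Q\oplus Q$. For a puncture it follows from \eqref{theta2}. For a branch point it holds because $\theta_{w_b}(\alpha_b,\alpha_b)=1$. Moreover, $\partial_j$ maps each summand of $E$ into $Q$, and each summand of \eqref{dual} into $P$. So if $c_1,\dots,c_{k-1}$ lie in the stated summands, the second sum in \eqref{Theta} is an integer for every $c'$ in the $k$-th block of $E$. Induction on $k$ proves the claim.

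The branch points drop out of the quotient, which is
\begin{equation}
\cM=E^\vee/E=\hZ^{2g}\oplus\bigoplus_pM(w_p)\,.
\end{equation}
By \eqref{sym} we also have $\Theta(E,E^\vee)\subset\Z$. So $\Theta$ modulo 1 is a perfect pairing on $\cM$.

Now let $c\in\ker\partial$ represent an element of $\Gamma^*$, so that $\Theta(c,E_0)\subset\Z$. The quotient $E/E_0$ embeds in $V$ and is therefore free. Hence the functional $\Theta(c,\cdot)$ on $E_0$ extends to an integral functional on $E$, which equals $\Theta(\tilde c,\cdot)$ for some $\tilde c\in E^\vee$. Since $E_0$ spans $\ker\partial$, we have $\tilde c-c\in\im\epsilon$. This shows that $\Gamma^*$ is the image of $E^\vee\cap\ker\partial$, and so
\begin{equation}
\cL=\frac{E^\vee\cap\ker\partial}{E_0+(E^\vee\cap\im\epsilon)}\,.
\end{equation}
Let $R=\partial E\subset Q$. It is the lattice generated by the roots $\alpha_b$ and by $(1-\rho)Q$ for all monodromies $\rho$. An element of $E^\vee$ can be moved into $\ker\partial$ by adding an element of $E$ exactly when its outflow lies in $R$. By \eqref{eps}, $\epsilon v\in E^\vee$ exactly when $v$ lies in $R^*=\{v\in V:(v,R)\subset\Z\}$. We have derived our main result, which holds for every configuration of twists and punctures:
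\begin{equation}\label{general}
\boxed{\ \cL=\frac{\ker\big(\partial:\cM\to P/R\big)}{\epsilon(R^*)}\,,\qquad\langle c,c'\rangle=\Theta(c,c')\bmod1\,.\ }
\end{equation}

\subsection{Eliminating the Bulk Monodromy}\label{bulk}

Let $\nu_p$ be the smallest pole order at $p$ among the 1-forms $\alpha(\varphi)$. We show that $R=Q$ whenever there is at least one branch point and
\begin{equation}\label{bound}
2g-2+\sum_p\nu_p\ge0\,.
\end{equation}
For $g\ge1$ the bound holds as long as no $\alpha(\varphi)$ has a zero at a puncture. On the sphere it is enough to have, in addition, two punctures with $\nu_p\ge1$, such as full punctures, or one with $\nu_p\ge2$.

Suppose that the set $\Psi$ of roots outside $R$ is non-empty. The monodromy acts trivially on $Q/R$, so it preserves $\Psi$. Hence $\prod_{\alpha\in\Psi}\alpha(\varphi)$ is a single-valued meromorphic $|\Psi|$-differential. It has no zeros away from the punctures, since all $\alpha_b$ lie in $R$. Its pole orders therefore add up to $|\Psi|(2-2g)$. This forces equality in \eqref{bound}, and it forces every root of $\Psi$ to have pole order exactly $\nu_p$ at every $p$.

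Next, $\Psi$ spans $V$. Indeed, if a root $\beta\in R$ is not orthogonal to some $\alpha\in\Psi$, then one of $\alpha\pm\beta$ is a root in $\Psi$. So every root lies in the span of $\Psi$ or is orthogonal to it, and the root system is irreducible. It follows that every root has pole order $\nu_p$ at $p$. The same degree count, applied to the product over all roots, then shows that there are no branch points. This is a contradiction.

When $R=Q$, equation \eqref{general} becomes the complex \eqref{intro}:
\begin{equation}\label{main}
\cL=\frac{\ker(\partial:\cM\to\hZ)}{\im(\epsilon:\hZ\to\cM)}\,.
\end{equation}
At a puncture, $\epsilon_j$ and $\partial_j$ are the maps $\iota_p$ and $\pi_p$. Everywhere else the monodromies act only on $\hZ$, so they may be replaced by their twists. Thus $\cL$ and its pairing depend only on the genus, the twist lines and the $W$-conjugacy classes of the $w_p$.

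By \eqref{eps}, $\ker\partial$ is the annihilator of $\im\epsilon$ in $\cM$. The kernel $Z_0$ of $\epsilon$ consists of the elements of $\hZ$ that are fixed by all twists and killed by all $\iota_p$. Hence
\begin{equation}\label{count}
|\cL|=|\hZ|^{2g-2}\,|Z_0|^2\,\prod_p|M(w_p)|\,.
\end{equation}
From now on, statements about $\cL$ assume $R=Q$. In the remaining cases one uses \eqref{general}.

\head{Example} Pure super Yang-Mills theory with simply-laced algebra $\fg$ comes from a sphere with two punctures of type $\cP_0$. These have $\nu_p>1$, and $w_p$ is a Coxeter element. Then $\iota_p$ is injective and $|M(w_p)|=|\hZ|\det(1-w_p)=|\hZ|^2$. So \eqref{count} gives $|\cL|=|\hZ|^2$, the expected number of Wilson-'t Hooft lines.

\section{Compactifications with Regular Punctures}\label{regular}

A regular puncture can have non-trivial Weyl monodromy even at generic masses, because its residue can keep a nilpotent part. In this section we show that it is nevertheless transparent.

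\subsection{The Monodromy of a Regular Puncture}

Lift the twist to an automorphism of $\fg$ of order $r$, with eigenspaces $\fg_j$. Put $\fp=\prod_{j\ge0}\fg_jz^{j/r}$, and let $\fp_+$ be the part with $j\ge1$. The puncture is labeled by a nilpotent Nahm orbit, which is distinguished in its Bala-Carter Levi subalgebra. At generic masses the Higgs field is \cite{CDT,BD}
\begin{equation}\label{higgs}
\varphi=(\mathsf m+\sn+X)\,\frac{dz}z\,,\qquad X\in\fp_+\text{ generic}.
\end{equation}
Here $\mathsf m$ is generic in the center of the dual Levi subalgebra of $\fg_0$, and $\sn$ lies in the nilpotent orbit of that subalgebra dual to the distinguished orbit. The lift is the diagram automorphism, except in twisted $A_{2N}$. There we apply the same rule with the lift of order four, for which $\fg_0$ has type $C_N$, and with the metaplectic duality of orbits \cite{DE,BMSZ}. If global constraints on $C$ force a non-generic $X$, section \ref{global} applies with the resulting monodromy.

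A formal gauge transformation moves $X$ into the centralizer of $\mathsf m$. By \eqref{red}, it is enough to prove $K(w)=0$ for each simple factor of that centralizer, or each orbit of factors. So we assume that $\mathsf m=0$ and that the Nahm orbit is distinguished. In untwisted type $A$ this means $\sn=0$ and $w=1$. The same covers factors permuted by the twist, which are of type $A$.

For the other types we use the following test. Let $\fm\subset\fg$ be a twist-stable Levi subalgebra with $\sn\in\fm_0$. Let $\gamma=\sn+X$, with $X$ generic among the $\fm$-valued elements of $\fp_+$, and write $\operatorname{val}$ for the order of vanishing in $z$. Suppose that
\begin{equation}\label{test}
\sum_{\alpha\text{ not a root of }\fm}\operatorname{val}\alpha(\gamma)=\dim\ker\big(\operatorname{ad}\sn\,|\,\fm_0^\perp\big)\,.
\end{equation}
Then a generic element of $\sn+\fp_+$ has the same monodromy as $\gamma$.

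To prove this, let $\fp^\perp$ and $\fp_+^\perp$ denote the $\fm^\perp$-valued parts. The left side of \eqref{test} is the valuation of the determinant of $\operatorname{ad}\gamma$ on $\fp^\perp$, which is the codimension of $[\gamma,\fp^\perp]$ in $\fp^\perp$. The right side is the codimension of $[\sn,\fm_0^\perp]+\fp_+^\perp$, which contains $[\gamma,\fp^\perp]$. So the two spaces coincide. Now act on the elements $\gamma$ by gauge transformations whose constant term fixes $\sn$. The resulting map to $\sn+\fp_+$ has surjective differential, so it is dominant on jets of any finite order. This suffices, since the monodromy of a regular semisimple element is determined by a finite jet.

\subsection{Classical Types}

Let $\lambda$ be the Nahm partition and $\lambda^t$ its transpose. A superscript $+$ adds 1 to the largest part, a superscript $-$ subtracts 1 from the smallest part, and a subscript denotes collapse. The partition of $\sn$ is as follows, where $a\ge b_i$:
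\[
\begin{array}{|c|c|c|l|}\hline
\text{Type}&\text{Parts of }\lambda&\text{Dual}&\text{Shape of the dual}\\ \hline\hline
D_N&\text{distinct, odd}&(\lambda^t)_D&[b_1^2,b_2^2,\dots],\ \text{some }b_i=1\\
{}^2D_N&\text{distinct, even}&(\lambda^{t+})_B&[a,b_1^2,b_2^2,\dots],\ a\text{ odd, some }b_i=1\\
{}^2A_{2N-1}&\text{distinct, odd}&(\lambda^{t-})_C&[b_1^2,b_2^2,\dots]\\
{}^2A_{2N}&\text{distinct, even}&(\lambda^{t+-})_C&[a,b_1^2,b_2^2,\dots],\ a\text{ even}\\ \hline
\end{array}
\]
To obtain the last column, note that every value up to the largest occurs in $\lambda^t$, and that all but the largest have even multiplicity. Each step of the collapse then replaces two parts $j+1,j-1$ by $j,j$. So a part ends with odd multiplicity only if it has the parity left unconstrained by the collapse and had odd multiplicity before it. This leaves only $a$. In the first two rows the collapse never removes a part 1.

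We choose $\fm$ so that $\sn$ is principal in $\fm_0$. Each pair $b^2$ gives a $\mathfrak{gl}(b)$ block, in which the characteristic polynomial of $\gamma$ is a generic Eisenstein polynomial. Its eigenvalues are $x(t)=c_1t+c_2t^2+\cdots$ with generic $c_i$. In type $D$, $t$ runs over the solutions of $t^b=z$. In twisted type $A$ it runs over those of $t^b=z^{1/2}$, and the twist pairs the block with a second one, with eigenvalues $-x(t')$ for $t'^{\,b}=-z^{1/2}$. The part $a$ gives a central block of size $a+1$, whose eigenvalues obey $y^{a+1}\sim z$ in type $D$ and $y^{a+1}\sim z^{1/2}$ in type $A$.

We check \eqref{test} piece by piece, counting roots up to sign. In the first two items the twisted type $A$ has twice as many roots, each with half the stated valuation.
\begin{itemize}
\item A tensor product of blocks $b$ and $b'$ has $bb'$ roots of valuation $1/\max(b,b')$. The sum is $\min(b,b')$, which is the dimension of the kernel of $\sn$ on $\mathbb C^b\otimes\mathbb C^{b'}$.
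\item A block $b$ with the central block has $b(a+1)$ roots of valuation $1/(a+1)$. The sum is $b=\min(a,b)$, as required.
\item In type $D$ there are the $\binom b2$ roots $x(t)+x(t')$ within one block. They have valuation $1/b$, except that for even $b$ the $b/2$ roots with $t'=-t$ have valuation $2/b$. The sum is $\lfloor b/2\rfloor$, which is the dimension of the kernel on $\Lambda^2\mathbb C^b$.
\item In twisted type $A$ there are the $b^2$ roots $x(t)+x(t')$ between paired blocks. They have valuation $1/(2b)$, except that for odd $b$ the $b$ roots with $t'=-t$ have valuation $1/b$. The sum is $\lceil b/2\rceil$, which is the dimension of the kernel on $S^2\mathbb C^b$.
\end{itemize}
So $w$ has one positive cycle for each $b_i$, and at most one negative cycle, which comes from the central block. In type $D$ some positive cycle has length 1. By \eqref{Kclassical}, $K(w)=0$.

\subsection{Exceptional Types}

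The duals of the distinguished orbits \cite{CarterBook} are the zero orbit, the self-dual orbits $E_8(a_7)$, $F_4(a_3)$, $G_2(a_1)$, and the orbits in table \ref{exc}. For $\sn=0$ take $\fm$ to be the Cartan subalgebra. Each $o$-orbit of roots contributes 1 to both sides of \eqref{test}, so $w=o$ and $K(w)=0$.

Consider next the three self-dual orbits, in $E_8$, ${}^2E_6$ and ${}^3D_4$, and also the orbit $D_4(a_1)$ in $D_4$. Grade the loop algebra by half the weighted Dynkin diagram of $\sn$, with degree 1 on the affine node. The leading part of a generic element of $\sn+\fp_+$ is then conjugate to a generic element of degree 1. These gradings, of orders $6,6,6,4$, are among the stable gradings tabulated in \cite{RLYG}. So the leading part is regular semisimple, and $w$ is the regular elliptic element with characteristic polynomial $\Phi_6^4$, $\Phi_6^3$, $\Phi_6^2$, $\Phi_4^2$ respectively. In the first three cases $\det(1-w)=1$, so $K(w)=0$.

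\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{|c|c|c|c||c|c|c|}\hline
\text{Type}&\sn&\dim&\text{Sum}&\sn\text{ in }E_8&\dim&\text{Sum}\\ \hline\hline
E_6&A_1&22&\frac{40}2+30&A_1&58&\frac{112}2+126\\
E_6&A_2&42&\frac{54}3+12&2A_1&92&\frac{176}2+60\\
{}^2E_6&\tilde A_1&22&\frac{56}4+12&A_2&114&\frac{162}3+72\\
{}^2E_6&A_1+\tilde A_1&28&\frac{56}4+\frac82+2&A_2+A_1&136&\frac{162}3+\frac{40}2+30\\
E_7&A_1&34&\frac{64}2+60&A_2+2A_1&146&\frac{162}3+\frac{56}2+12\\
E_7&2A_1&52&\frac{96}2+26&2A_2&156&\frac{216}3+12\\
E_7&A_2&66&\frac{90}3+30&D_4(a_1)&166&\frac{192}4+24\\
E_7&A_2+2A_1&82&\frac{90}3+\frac{24}2+2&D_4(a_1)+A_1&176&\frac{192}4+\frac{16}2+6\\
E_7&D_4(a_1)&94&\frac{96}4+6&D_4(a_1)+A_2&184&\frac{192}4+\frac{18}3\\ \hline
\end{array}$
\caption{The dimension of the orbit of $\sn$, and the left side of \eqref{test}. A term $\frac nk$ stands for $n$ roots of valuation $1/k$.}
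\label{exc}
\end{table}

For the orbits in table \ref{exc}, take $\fm$ to be the Levi subalgebra in the name of the orbit. Here $\tilde A_1$ stands for two $A_1$ factors exchanged by the twist. The eigenvalues of $\gamma$ in a factor $A_1$, $A_2$, $D_4(a_1)$, $\tilde A_1$ have valuation $\frac12,\frac13,\frac14,\frac14$ respectively. The valuation of a root is the smallest of these among the factors to which it is not orthogonal. It is 1 if the root is orthogonal to all factors; in ${}^2E_6$ such roots are fixed by the twist. Counting roots gives the sums in the table. The right side of \eqref{test} is $\dim\fg_0-\operatorname{rank}\fg_0$ minus the dimension of the orbit, minus a further 2 if there is a factor $D_4(a_1)$. The two sides agree in every row.

So $w$ is built from type $A$ factors and at most one element of $D_4$ with two negative cycles. By section \ref{classical}, $T(w)=0$. For $E_8$ and ${}^2E_6$ we have $\hZ^o=0$, so $K(w)=0$ as well. For $E_6$ and $E_7$, a weight outside $Q$ has norm $\frac43$ and $\frac32$ modulo 2 respectively. An element of $P\cap V_w$ is a weight of the semisimple part of $\fm$. Modulo 2, its norm receives $0$ or $\frac12$ from an $A_1$, $0$ or $\frac23$ from an $A_2$, and $0$ or $1$ from a $D_4$. In the $E_6$ and $E_7$ rows of the table these never add up to the required value. Hence $\pi=0$, so $\iota=0$ by \eqref{adj}, and $K(w)=T(w)=0$.

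We conclude that \emph{every regular puncture \eqref{higgs} is transparent}. In particular, it makes no difference whether strings of finite mass are allowed to end on such a puncture. That would enlarge $(1-w)Q$ inside $Q\cap V_w$, and these two lattices are equal.

\subsection{The Defect Group}

Insert \eqref{transparent} into \eqref{main}. An element of $\cM$ is now a $\hZ$-valued chain on the loops of the handles and punctures, modulo invariant charges on the puncture loops. The map $\partial$ is its boundary, and $\epsilon$ is the boundary of the remaining disc. Therefore
\begin{equation}\label{rule}
\cL=\frac{H_1(C\setminus\{\text{punctures}\},\hZ)}{\big\langle\text{loops around a puncture }p\text{ with charge in }\hZ^{o_p}\big\rangle}\,,
\end{equation}
with twisted coefficients and the intersection pairing. This is the rule proposed in \cite{BHS}. Without twists it gives $\hZ^{2g}$.

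For $\fg=D_4$ we have $\hZ=\Z_2\times\Z_2$, so $\cL$ is fixed by its order \eqref{count}. Let $n_2$ and $n_3$ be the numbers of punctures with twists of order 2 and 3. Then
\begin{equation}\label{D4}
\cL\simeq\Z_2^{\,4g-4+n_2+2n_3+2i}\,,
\end{equation}
where $i=2$ if there are no twists, $i=1$ if the twists generate $\Z_2$, and $i=0$ if they generate $\Z_3$ or $S_3$.

\head{Example} Take a sphere with three full punctures that carry the same twist $o$ of order 3. This configuration is called a baryon in \cite{BHS}. Equation \eqref{D4} gives $\cL=\Z_2\times\Z_2$. Explicitly, $\pi$ identifies each $M(w_p)$ with $\hZ$, and
\begin{equation}
\cL=\{(z_1,z_2,z_3):z_1+z_2+z_3=0\}\,\big/\,\{(z,oz,o^2z)\}\,.
\end{equation}
The classes are represented by $(z,z,0)$, and \eqref{Theta} gives the pairing $(z,z')$ between two of them. These webs pass between the three punctures of the baryon, and they are not among the cycles counted in section 4.3 of \cite{BHS}. For $p$ baryons that reference finds $\Z_2^{4g+4p-4}$, whereas \eqref{D4} gives $\Z_2^{4g+6p-4}$.

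Our value agrees with that of the gauge theory $\mathfrak{sp}(3)+2\Lambda^2$, which arises from a baryon with smaller punctures \cite{Z3}. In \cite{BHS} this theory is treated by resolving an atypical puncture into two $\Z_2$-twisted ones. The resolution leaves $n_2+2n_3$ unchanged, so \eqref{D4} gives the same group before and after it.

\section{Compactifications with Irregular Punctures}\label{irregular}

\subsection{One Irregular Puncture}

Take a sphere with one arbitrary puncture, of monodromy $w\in Wo$, and one regular puncture of twist $o^{-1}$. The latter may be omitted if $o=1$. Its map $\pi$ is injective with image $(1-o)\hZ$. So $\ker\partial$ is identified with $\pi^{-1}((1-o)\hZ)=K(w)+\im\iota$ inside $M(w)$, and $\im\epsilon$ with $\im\iota$. Hence
\begin{equation}
\cL\simeq T(w)\,.
\end{equation}
This explains the name of $T(w)$. It also shows that table \ref{trapped} computes the defect groups of the corresponding Argyres-Douglas theories, twisted or not, whether or not they come from an isolated hypersurface singularity.

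\head{Example} For the $(A_{k-1},\fg)$ theory, $w$ is the $k$-th power of a Coxeter element and $\nu_p>2$. For $(A_4,D_6)$ we have $w=-1$, with six negative cycles, so $\cL=\Z_2^4$. For $(A_3,E_6)$ and $(A_5,E_8)$ the classes are $3A_2$ and $2A_4$, so $\cL=\Z_3^2$ and $\Z_5^2$. These are the values obtained from the singularities in \cite{CSW,DGH}.

\subsection{Untwisted Type $A$ with Any Number of Punctures}

Let $\fg=A_{N-1}$ with no twists, and let $f\in\hZ=\Z_N$ be the class of the fundamental representation. Consider a puncture for which the cycle lengths of $w$ have greatest common divisor $d$. By section \ref{classical}, $K(w)=\im\iota$ is cyclic of order $d$, with generator $e=\iota(f)$. By \eqref{adj}, $\im\pi$ also has order $d$.

Number the basis vectors of $\Z^N$ consecutively along each cycle. Let $\lambda$ be the projection to $V$ of the sum of those whose number is divisible by $d$. Then $\bar\lambda=(N/d)f$ and $\sum_{t=0}^{d-1}w^t\lambda=0$. It follows that
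\begin{equation}
d\lambda=\sum_{t=0}^{d-1}(1-w^t)\lambda=(1-w)\mu\,,\qquad\mu=\sum_{0\le t'<t<d}w^{t'}\lambda\,,\qquad\bar\mu=\frac{N(d-1)}2\,f\,.
\end{equation}
So $M(w)$ is generated by $e$ and the class $m$ of $\lambda$, with the relations
\begin{equation}\label{typeA}
de=0\,,\qquad dm=\begin{cases}\frac d2\,e&\text{if $d$ is even and $N/d$ is odd,}\\0&\text{otherwise.}\end{cases}
\end{equation}
We call a puncture \emph{non-split} in the first case, and let $s$ be the number of such punctures.

Without twists the handles split off from \eqref{main}, so $\cL=\Z_N^{2g}\times\cL'$ with $\cL'=\ker(\sum_p\pi_p)/\langle\sum_pe_p\rangle$. We compute $\cL'$ one prime at a time. Replace all groups, and the numbers $d_p$, by their primary parts. Order the punctures so that $d_1\ge d_2\ge\cdots$, and rescale the $m_p$ by units so that $\pi_p(m_p)=(d_1/d_p)\,\pi_1(m_1)$. Then $\cL'$ is generated by $e_p$ and $m'_p=m_p-(d_1/d_p)m_1$ for $p\ge2$, since $e_1=-\sum_{p\ge2}e_p$. If the prime is odd or $s=0$, the relations are $d_pe_p=d_pm'_p=0$.

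Now take the prime 2 and $s\ge1$, and let $2^a$ be the largest power of 2 dividing $N$. The non-split punctures are the first $s$, and they have $d_p=2^a$. Put $\sigma=e_2+\cdots+e_s$. Besides $d_pe_p=0$, the relations are
\begin{equation}
2^am'_p=2^{a-1}(e_p+\sigma)\quad(2\le p\le s)\,,\qquad d_pm'_p=2^{a-1}\sigma\quad(p>s)\,.
\end{equation}
For $p>s$ we remove the right side by subtracting $(2^{a-1}/d_p)\sigma$ from $m'_p$. The other relations are governed by the $(s-1)\times(s-1)$ matrix over $\Z_2$ with zeros on the diagonal and ones elsewhere. Its rank is $2t$, where $t=\lfloor(s-1)/2\rfloor$. After changes of basis we obtain $2t$ copies of the group with relations $2^ae=0$ and $2^am=2^{a-1}e$, which is $\Z_{2^{a+1}}\times\Z_{2^{a-1}}$. All remaining pairs of generators split.

To state the result, restore the full numbers $d_p$, and let
\begin{equation}
\cL_e=\Big(\prod_p\Z_{d_p}\Big)\Big/\big\langle(1,\dots,1)\big\rangle
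\end{equation}
be the subgroup of $\cL$ generated by the loops around the punctures. For $s\le2$ we have found
\begin{equation}\label{Afinal}
\cL\simeq\Z_N^{2g}\times\cL_e\times\cL_e\,.
\end{equation}
For $s\ge3$, one factor $(\Z_{2^a})^{4t}$ of $\cL_e\times\cL_e$ in \eqref{Afinal} is replaced by
\begin{equation}
\big(\Z_{2^{a+1}}\times\Z_{2^{a-1}}\big)^{2t}\,.
\end{equation}

\head{Example} A sphere with three punctures of type $\cP_0$ gives the $T_N$ theory with its three $\mathfrak{su}(N)$ flavor algebras gauged. Here $d_p=N$, so
\begin{equation}
\cL\simeq\Z_N^4\quad(N\text{ odd})\,,\qquad\cL\simeq(\Z_{2N}\times\Z_{N/2})^2\quad(N\text{ even})\,.
\end{equation}
For $N=2$ this is $\mathfrak{su}(2)^3$ with a half-hypermultiplet in the trifundamental. We find $\Z_4\times\Z_4$, while section 5 of \cite{BHS} gives $\Z_2^4$.

The gauge theory provides an independent check. Let $u_i$ be the electric charge of a doublet of the $i$-th factor and $k_i$ the magnetic charge of its monopole, so that $\langle u_i,k_j\rangle=\delta_{ij}$. The W-bosons have charges $2u_i$, and one of the quarks has charge $q=u_1+u_2+u_3$. The monopole of one factor sees two flavors, whose $\mathfrak{so}(4)$ flavor algebra consists of the other two factors. Its fermion zero modes make it a spinor of this $\mathfrak{so}(4)$ \cite{SW}. So there are monopoles of charge $\mu_i=k_i+u_{i+1}$, with indices modulo 3, up to a multiple of $u_i$ that does not affect the pairings below. In the basis $2u_1,2u_2,q,\mu_1,\mu_2,\mu_3$ of $\Gamma$ the Dirac pairing is
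\begin{equation}
\begin{pmatrix}
0&0&0&2&0&0\\0&0&0&0&2&0\\0&0&0&1&1&1\\
-2&0&-1&0&1&-1\\0&-2&-1&-1&0&1\\0&0&-1&1&-1&0
\end{pmatrix}.
\end{equation}
Its determinant is 16. Modulo 2 the first two rows vanish and the remaining $4\times4$ block has odd Pfaffian, so the cokernel has two generators. The invariant factors of an antisymmetric matrix come in pairs, so the cokernel is $\Z_4\times\Z_4$, as predicted.

The Wilson lines form the subgroup $2\cL\simeq\Z_2\times\Z_2$, and twice a minimal 't Hooft line is a non-trivial Wilson line. There are seven maximal isotropic subgroups, and six of them give 1-form symmetry $\Z_4$. Each of the seven contains a non-trivial Wilson line. So no global form has gauge group $SU(2)^3/\Z_2^2$, although this $\Z_2^2$ acts trivially on all the fields.

\appendix

\section{Summary of Notation}\label{notation}

\begin{itemize}
\item $Q\subset P\subset V$: the root lattice, the weight lattice and their real span, with $\hZ=P/Q$.
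\item $w\in Wo$: the monodromy at a puncture with twist $o$, with $V_w=(1-w)V$.
\item $M(w)$, $\theta_w$, $\iota$, $\pi$: the group of a puncture, its pairing, and its maps from and to $\hZ$.
\item $K(w)=\ker\pi$: the lines at a puncture with no surface operator attached.
\item $T(w)\simeq F\times F$: the trapped group.
\item $\Gamma$, $\cL=\Gamma^*/\Gamma$: the charge lattice modulo flavor charges, and the defect group.
\item $\cM$, $\Theta$, $\epsilon$, $\partial$: the middle term of \eqref{intro}, its pairing, and the two maps.
\item $R$: the sublattice of $Q$ generated by the vanishing roots and by $(1-\rho)Q$ for all monodromies $\rho$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AST} O. Aharony, N. Seiberg and Y. Tachikawa, \emph{Reading between the lines of four-dimensional gauge theories}, arXiv:1305.0318.
\bibitem{GKSW} D. Gaiotto, A. Kapustin, N. Seiberg and B. Willett, \emph{Generalized global symmetries}, arXiv:1412.5148.
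\bibitem{Gaiotto} D. Gaiotto, \emph{$\mathcal N=2$ dualities}, arXiv:0904.2715.
\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, arXiv:0907.3987.
\bibitem{Tachikawa} Y. Tachikawa, \emph{On the 6d origin of discrete additional data of 4d gauge theories}, arXiv:1309.0697.
\bibitem{BHS} L. Bhardwaj, M. H\"ubner and S. Sch\"afer-Nameki, \emph{1-form symmetries of 4d $\mathcal N=2$ class S theories}, arXiv:2102.01693.
\bibitem{Garding} E. Riedel G{\aa}rding, \emph{Defect groups of class S theories from the Coulomb branch}, arXiv:2311.16224.
\bibitem{CSW} C. Closset, S. Sch\"afer-Nameki and Y.-N. Wang, \emph{Coulomb and Higgs branches from canonical singularities: Part 0}, arXiv:2007.15600.
\bibitem{DGH} M. Del Zotto, I. Garc\'ia Etxebarria and S. Hosseini, \emph{Higher form symmetries of Argyres-Douglas theories}, arXiv:2007.15603.
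\bibitem{BGHS} L. Bhardwaj, S. Giacomelli, M. H\"ubner and S. Sch\"afer-Nameki, \emph{Relative defects in relative theories: trapped higher-form symmetries and irregular punctures in class S}, arXiv:2201.00018.
\bibitem{Carter} R. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972) 1.
\bibitem{DP} R. Donagi and T. Pantev, \emph{Langlands duality for Hitchin systems}, arXiv:math/0604617.
\bibitem{LP} H. Lange and C. Pauly, \emph{Polarizations of Prym varieties for Weyl groups via abelianization}, arXiv:math/0702055.
\bibitem{Wall} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. 3 (1963) 1.
\bibitem{KP} V. Kac and D. Peterson, \emph{112 constructions of the basic representation of the loop group of $E_8$}, in Symposium on Anomalies, Geometry, Topology (1985); J. Lepowsky, \emph{Calculus of twisted vertex operators}, Proc. Natl. Acad. Sci. 82 (1985) 8295; B. Bakalov and V. Kac, \emph{Twisted modules over lattice vertex algebras}, arXiv:math/0402315.
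\bibitem{Reeder} M. Reeder, \emph{Elliptic centralizers in Weyl groups and their coinvariant representations}, Represent. Theory 15 (2011) 63.
\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988) 129.
\bibitem{Spaltenstein} N. Spaltenstein, \emph{Polynomials over local fields, nilpotent orbits and conjugacy classes in Weyl groups}, Ast\'erisque 168 (1988) 191; \emph{On the Kazhdan-Lusztig map for exceptional Lie algebras}, Adv. Math. 83 (1990) 48.
\bibitem{KLMVW} A. Klemm, W. Lerche, P. Mayr, C. Vafa and N. Warner, \emph{Self-dual strings and $\mathcal N=2$ supersymmetric field theory}, arXiv:hep-th/9604034.
\bibitem{DG} M. Del Zotto and I. Garc\'ia Etxebarria, \emph{Global structures from the infrared}, arXiv:2204.06495.
\bibitem{GKP} M. Geck, S. Kim and G. Pfeiffer, \emph{Minimal length elements in twisted conjugacy classes of finite Coxeter groups}, J. Algebra 229 (2000) 570.
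\bibitem{CDT} O. Chacaltana, J. Distler and Y. Tachikawa, \emph{Nilpotent orbits and codimension-two defects of 6d $\mathcal N=(2,0)$ theories}, arXiv:1203.2930.
\bibitem{BD} A. Balasubramanian and J. Distler, \emph{Masses, sheets and rigid SCFTs}, arXiv:1810.10652.
\bibitem{DE} J. Distler and G. Elliot, \emph{Even more on twisted $A_{2n}$ class-S theories}, arXiv:2411.18029.
\bibitem{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{On the notion of metaplectic Barbasch-Vogan duality}, arXiv:2010.16089.
\bibitem{CarterBook} R. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley (1985), chapter 13.
\bibitem{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups 17 (2012) 1123.
\bibitem{Z3} O. Chacaltana, J. Distler and A. Trimm, \emph{Tinkertoys for the $\Z_3$-twisted $D_4$ theory}, arXiv:1601.02077.
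\bibitem{SW} N. Seiberg and E. Witten, \emph{Monopoles, duality and chiral symmetry breaking in $\mathcal N=2$ supersymmetric QCD}, arXiv:hep-th/9408099.
\end{thebibliography}

\end{document}
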